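\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sh}{\mathsf{h}}

\begin{document}
\title{\bf\Large The Optimal Pinching Constant for Prescribing the Scalar Curvature on the Half Sphere with Minimal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Ayed, El Mehdi and Ould Ahmedou gave a topological criterion for a function $K$ to be the scalar curvature of a conformal metric with minimal boundary on the half sphere $S^n_+$. It involves a pinching condition with an unspecified small constant $c_0$. After a necessary adjustment of the hypotheses, we prove the criterion with $1+c_0=2^{2/(n-2)}$, equality allowed. We then show that this constant is optimal in every dimension $n\ge4$: for any larger one there is a smooth function which satisfies the criterion and for which the problem has no solution. These functions change sign.
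\end{abstract}

\section{Introduction and the Main Results}

We are concerned with a question of conformal geometry on the standard half sphere
$$S^n_+=\{\xi\in\R^{n+1}:\ |\xi|=1,\ \xi_{n+1}>0\},\qquad n\ge3 .$$
Let $K$ be a $C^2$ function on $\overline{S^n_+}$, of arbitrary sign. Up to a constant factor, $K$ is the scalar curvature of a conformal metric with minimal boundary exactly when one can solve
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u+\frac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}},\quad u>0&\mbox{in }S^n_+,\\[1mm]
\pa_\nu u=0&\mbox{on }\pa S^n_+,
\end{array}\right.
\end{equation}
where $\nu$ is the outward normal. For dimensions three and four we refer to \cite{L1}, \cite{DMO}, \cite{BEO2}.

Let $K_1$ be the restriction of $K$ to $\pa S^n_+$. Following the method of Aubin and Bahri \cite{AuB}, Ben Ayed, El Mehdi and Ould Ahmedou \cite[Theorem 1.1]{BEO} consider, for $n\ge4$, the following hypotheses.
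\begin{itemize}
\item[$(A_1)$] $K_1$ is a Morse function with absolute maximum $y_0$. Its critical points with $\pa_\nu K>0$ are $y_0,\dots,y_l$, and their values lie strictly above the other critical values.
\item[$(A_2)$] For some $0<c<\min_{i\le l}K(y_i)$, the function $K$ has no critical point in $\{K\ge c\}$.
\item[$(A_3)$] The closure of the union of the stable manifolds of $y_0,\dots,y_l$ is not contractible.
\item[$(A_4)$] This set is contractible in $\{K\ge c\}$.
\end{itemize}
Their theorem says that \eqref{P} is solvable if $K(y_0)/c\le1+c_0$, for some small $c_0$ independent of $K$. Note that $(A_2)$ forces $K(y_0)=\max K$.

Explicit constants have since appeared in related criteria for positive $K$. On $S^n_+$ with $n\ge5$, Ahmedou and Ben Ayed \cite{AB} obtain solutions from an index count when $\max K/\min K<2^{1/(n-2)}$, and from weaker counting conditions under stronger pinching. On the closed sphere, the constant $2^{1/(n-2)}$ occurs in Malchiodi and Mayer \cite{MM}, and $2^{2/(n-2)}$ in Chen and Xu \cite{CX} and Leung and Zhou \cite{LeZ}; see also \cite{Bi1}, \cite{BCH} for conditions on level sets. The number $2^{2/(n-2)}$ marks the point where two bubbles begin to cost less than one, so it is the natural limit of a one bubble analysis. Nonexistence results on the closed sphere (\cite{Bi2}, \cite{LeZ}, \cite{GLM}) show that restrictions of this kind cannot simply be deleted. As far as we know, they do not locate the threshold for existence. Our aim is to find the exact value of $c_0$.

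The hypotheses have to be adjusted first, because $(A_1)$--$(A_4)$ are incompatible when critical points of $K$ on the boundary are counted in $(A_2)$; see Remark \ref{r:41}. The argument of \cite{BEO} moves bubbles along the boundary. What it uses is a strict sign of $\pa_\nu K$ at the relevant critical points of $K_1$, and a contraction inside $\pa S^n_+$. We therefore allow interior critical points and work with the following assumptions, which require no nondegeneracy.
\begin{itemize}
\item[$\bf(B_1)$] There are $0<c<b$ such that $(K(y)-b)\,\pa_\nu K(y)>0$ at each critical point $y$ of $K_1$ with $K(y)\ge c$.
\item[$\bf(B_2)$] The set $X=\{K_1\ge b\}$ is nonempty and not contractible, but it is contractible in $\{K_1\ge c\}$.
\end{itemize}
Under $(A_1)$, with $b$ just below $\min_{i\le l}K(y_i)$, the set $X$ retracts by deformation onto the set in $(A_3)$.

\begin{theorem}\label{t:1}
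Let $n\ge3$ and assume $(B_1)$, $(B_2)$. If
$$\max_{\overline{S^n_+}}K\le 2^{\frac2{n-2}}\,c,$$
then \eqref{P} has a solution.
\end{theorem}

Our main result is that the constant cannot be increased.

\begin{theorem}\label{t:2}
Let $n\ge4$ and $1+c_0>2^{2/(n-2)}$. There exist $K\in C^\infty(\overline{S^n_+})$ and $c>0$ with the following properties.
\begin{itemize}
\item[\bf i.] $K$ attains its maximum exactly at two points $y_0,y_1\in\pa S^n_+$, and $\pa_\nu K>0$ there. The function $K_1$ is Morse, and $\pa_\nu K<0$ at all its other critical points.
\item[\bf ii.] $y_0$ and $y_1$ are joined by an arc of $\pa S^n_+$ on which $K>c$.
\item[\bf iii.] $K(y_0)/c\le1+c_0$.
\item[\bf iv.] Problem \eqref{P} has no solution.
\end{itemize}
In particular $(B_1)$, $(B_2)$, $(A_1)$, $(A_3)$ and $(A_4)$ hold.
\end{theorem}

Thus the best constant is $c_0=2^{2/(n-2)}-1$ for every $n\ge4$. No bound on the energy and no symmetry of the solutions is assumed in iv. As in \cite{BEO}, no sign condition is imposed on $K$, and our examples are negative on a thin set. We do not determine the best constant among positive functions, nor in dimension three.

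The idea of Theorem \ref{t:2} is to let one bubble split into two at almost constant energy. We first add to the equation a conformally invariant absorption on an interface separating $y_0$ from $y_1$. For constant coefficients the solutions are then pairs of spherical caps, and they pass from one sphere to two as the absorption grows. We make the coefficients vary slowly with the scale, so that the energy of the caps is strictly monotone, and this excludes solutions. Finally we produce the absorption from small negative wells of $K$ by homogenization.

The paper is arranged as follows. Section 2 contains the variational setting and Section 3 a pseudogradient near infinity. Theorem \ref{t:1} is proved in Section 4. In Section 5 we study the equation with an interface, in Section 6 we construct interface problems without solutions, and in Section 7 we prove Theorem \ref{t:2}.

\section{Variational Structure and Preliminaries}

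Throughout the paper
$$m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad q=\frac n{n-2}.$$
The letters $\kappa$ and $C$ denote positive constants which may change from line to line, and we pass to subsequences without comment.

We equip $H^1(S^n_+)$ with the norm $\|u\|^2=\int|\n u|^2+\frac{n(n-2)}4\int u^2$ and call $\Sigma$ its unit sphere. For $P=(a,d)$ with $a\in\pa S^n_+$ and $0<d<1$, let $\delta_P\in\Sigma$ be the positive multiple of
$$\big(1+d^2-(1-d^2)\,a\cdot\xi\big)^{-m}.$$
This is the boundary bubble with centre $a$ and concentration $1/d$. Set
$$I(u)=S\,\|u\|^{-p-1}\int_{S^n_+}Ku_+^{p+1},$$
where $S=S(n)$ is fixed by $S\int\delta_P^{p+1}=1$. A critical point with $I(u)>0$ is a multiple of a solution of \eqref{P} whose squared norm is $(S/I(u))^m$.

Let $T_P$ be the tangent space at $\delta_P$ to the manifold of boundary bubbles, and $E_P$ the orthogonal complement of $\R\delta_P\oplus T_P$. We define
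$$\cV(\e)=\big\{u=(1-\|v\|^2)^{1/2}\delta_P+v:\ d<\e,\ v\in E_P,\ \|v\|<\e,\ I(u)>c\big\}.$$
For small $\e$ this set is open in $\Sigma$, and $(P,v)$ are smooth coordinates on it (\cite{B}, \cite[Section 2]{BEO}). On $\cV(\e)$ we have $K(a)\ge c-o(1)$ as $\e\to0$.

\begin{proposition}\label{p:PS}
Assume that $\max K\le2^{1/m}c$ and that \eqref{P} has no solution. If $u_j\in\Sigma$, $\n I(u_j)\to0$ and $\liminf I(u_j)>c$, then for each $\e>0$ we have $u_j\in\cV(\e)$ for large $j$.
\end{proposition}

\begin{proof}
We use Struwe's decomposition \cite{S}; see also \cite[Section 2]{BEO}. Since there is no solution, $(S/I(u_j))^{m/2}u_j$ is, up to $o(1)$, a sum of bubbles whose squared norms add up. They concentrate at points $a$ with $K(a)>0$, since otherwise the limit equation has no nontrivial solution. A boundary bubble contributes $(S/K(a))^m$, and an interior bubble twice as much. The total is less than $(S/c)^m\le2(S/\max K)^m$. So there is one bubble, and it is a boundary bubble.
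\end{proof}

\section{A Pseudogradient at Infinity}

In this section $o(\cdot)$ refers to $\e\to0$.

\begin{lemma}\label{l:exp}
The function $f(a,d)=I(\delta_P)$ is $C^1$ up to $d=0$, with
$$f(a,0)=K(a),\qquad \pa_df(a,0)=-c_1\pa_\nu K(a),\qquad c_1=c_1(n)>0 .$$
Moreover $\|\n I(\delta_P)\|\le Cd$, and on $\cV(\e)$
$$\n I(u)=\n I(\delta_P)-K(a)\,\mathcal Q_Pv+o(\|v\|).$$
Here $\mathcal Q_P$ is a uniformly bounded symmetric operator which vanishes on $T_P$ and satisfies $(\mathcal Q_Pv,v)\ge\kappa\|v\|^2$ on $E_P$.
\end{lemma}

\begin{proof}
In stereographic coordinates centred at $a$, $f$ is the average of $x\mapsto K(d\,x)$ over $\R^n_+$ with a density proportional to $(1+|x|^2)^{-n}$. This density has a finite first moment, so we may differentiate under the integral. This gives the first assertion.

Let $I_0$ be the functional for $K\equiv1$ and $\mathcal Q_P=-D^2I_0(\delta_P)$. The stated properties of $\mathcal Q_P$ are the usual nondegeneracy of the bubbles \cite{B}. Since $\n I_0(\delta_P)=0$, we have
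$$\|\n I(\delta_P)\|\le C\|(K-K(a))\delta_P^p\|_{L^{2n/(n+2)}}\le Cd .$$
By H\"older's inequality, $D^2I=K(a)D^2I_0(\delta_P)+o(1)$ in operator norm on the segment from $\delta_P$ to $u$. As $u-\delta_P=v+O(\|v\|^2)$, the expansion follows.
\end{proof}

\begin{proposition}\label{p:W}
Assume $(B_1)$. For small $\e$ there is a bounded smooth vector field $W$ on $\cV(\e)$ such that
\begin{itemize}
\item[\bf i.] $(\n I(u),W)\ge\kappa(d+\|v\|)$;
\item[\bf ii.] along $W$, $\|v\|$ does not increase, $K(a)$ does not decrease, and $\dot d=d\,(b-K(a))$.
\end{itemize}
\end{proposition}

\begin{proof}
In the variables $(a,d)$ let $Y=(\Lambda\n K_1(a),\,b-K(a))$. By Lemma \ref{l:exp} and $(B_1)$, we can fix $\Lambda$ so large that on $\cV(\e)$
$$Yf=\Lambda|\n K_1(a)|^2+c_1(K(a)-b)\pa_\nu K(a)+o(1)\ge\kappa .$$
Let $W_1$ move $P$ with velocity $d\,Y$ and transport $v$ parallelly in the bundle $E$. It preserves $\|v\|$. As an element of $H^1$ it equals $d\,Y(\delta_P)+O(\|v\|)$, and $d\,Y(\delta_P)$ is a bounded vector of $T_P$. Hence $(\n I,W_1)\ge\kappa d-o(\|v\|)$.

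Let $W_2$ fix $P$ and move $v$ with velocity $-\chi(\|v\|/Md)\,v/\|v\|$, where the cutoff $\chi\ge0$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For a large fixed $M$,
$$(\n I,W_2)\ge\chi\cdot(\kappa\|v\|-Cd)\ge\tfrac12\kappa\chi\|v\| .$$
The field $W=W_1+W_2$ has the required properties when $\e$ is small.
\end{proof}

\section{Proof of Theorem \ref{t:1}}

Suppose that \eqref{P} has no solution. By a convex combination we obtain a bounded, locally Lipschitz field $Z$ on $\Sigma\cap\{I>c\}$ which equals $W$ on $\cV(\e/2)$ and $\n I$ outside $\cV(\e)$.

Fix a flow line of $Z$ and $\e'<\e/2$. Along the line $I$ is increasing and bounded. By Propositions \ref{p:PS} and \ref{p:W}, its rate of increase is bounded below outside $\cV(\e'/2)$. So the line spends a finite time outside $\cV(\e'/2)$, and, its speed being bounded, it eventually stays in $\cV(\e')$. Thus $d\to0$. Since $\dot d=d(b-K(a))$, the line must enter
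$$\mathcal O=\{u\in\cV(\e/2):\ K(a)>b\}.$$
This set is open, and it is forward invariant by Proposition \ref{p:W}.

Let $\Psi$ be the time one map of the flow of $\n K_1$. It is homotopic to the identity on $X$, and it maps $X$ into $\{K_1>b\}$ because $b$ is a regular value. A point of the compact set $\Psi(\{K_1\ge c\})$ either satisfies $K>c$, or is a critical point of $K_1$ at the level $c$. In the second case $\pa_df>0$ nearby, by $(B_1)$. Hence, for small $d_0$, the map $\iota(a)=\delta_{(\Psi(a),d_0)}$ sends $\{K_1\ge c\}$ into $\{I>c\}$ and $X$ into $\mathcal O$.

By compactness, there is a time at which the flow has carried the whole image of $\iota$ into $\mathcal O$. Taking the concentration point at that time, we get a continuous map $g:\{K_1\ge c\}\to X$. The lines starting from $\iota(X)$ stay in $\mathcal O$, so $g|_X$ is homotopic in $X$ to the identity. On the other hand $g|_X$ is homotopic to a constant, since $X$ is contractible in $\{K_1\ge c\}$. Therefore $X$ is contractible, contrary to $(B_2)$. \hfill$\Box$

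\begin{remark}\label{r:41}
Assume $(A_1)$, and $(A_2)$ in the closed half sphere. Take $b>c$ just below $\min_{i\le l}K(y_i)$, so that $(B_1)$ holds. Patching $\n K$ with $-\nu+\Lambda\n K_1$ gives a field on $\{c\le K\le b\}$ which increases $K$ strictly and points inward. So $\{K\ge c\}$ retracts by deformation onto $\{K\ge b\}$. On the latter set we use $\nu+\Lambda\n K_1$ instead. Every flow line then reaches the boundary transversally in finite time, and $\{K\ge b\}$ retracts by deformation onto $X$. Thus $X\subset\{K\ge c\}$ is a homotopy equivalence, and $(A_3)$ contradicts $(A_4)$.
\end{remark}

\section{The Equation with an Interface}

From now on $n\ge4$. We write $x=(x_1,x')\in\R^n$ and $\Pi=\{x_1=0\}$, and denote by $\delta_\Pi$ the surface measure on $\Pi$. For locally bounded $K$ and $h\ge0$ we consider
\begin{equation}\label{E}
-\Delta u+2h\,u^q\,\delta_\Pi=Ku^p .
\end{equation}
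Solutions are positive, continuous and in $H^1_{loc}$. The interface term means that $\pa_1u$ jumps by $2hu^q$ across $\Pi$. The equation is conformally invariant, with $K$ and $h$ transforming as functions. After a translation or a dilation we keep the name $\Pi$ for the image of the interface.

For $g=g(x')$ one has $g\delta_\Pi=\pa_1(g1_{\{x_1>0\}})$. So a linear equation with bounded potentials in the bulk and on $\Pi$ has divergence form with bounded coefficients, and the Harnack inequalities and H\"older estimates of \cite[Chapter 8]{GT} apply. If $h$ is Lipschitz, then $u$ is $C^1$ and $H^2$ up to $\Pi$ on each side, as one sees by separating its even and odd parts. We write $\cG\mu$ for the Newtonian potential of $\mu$, so that $-\Delta\cG\mu=\mu$.

We shall use two known facts. The first is the Keller--Osserman estimate: if $u\ge0$ and $\Delta u\ge\kappa u^p$ in $B_R$, then $u(0)\le CR^{-m}$. The second is that $-\Delta u=x_1u^p$ has no bounded positive solution in $\R^n$ (\cite{Lin}, \cite{DL}).

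\subsection{Entire solutions}

The next two lemmas adapt the method of moving spheres and the classification of Li and Zhu \cite{LZ}. For $z\in\Pi$ let $x^\lambda=z+\lambda^2(x-z)/|x-z|^2$ and $u_\lambda(x)=(\lambda/|x-z|)^{n-2}u(x^\lambda)$.

\begin{lemma}\label{l:MS}
Let $h\ge0$ be constant, $K$ bounded, $z\in\Pi$ and $0<\lambda_0\le\infty$. Let $u$ solve \eqref{E} in $\R^n$ minus a finite set disjoint from $B(z,\lambda_0)$. Assume that $K(x^\lambda)\ge K(x)$ in $B(z,\lambda)$ for all $\lambda<\lambda_0$. Then either $u\le u_\lambda$ in $B(z,\lambda)$ for all $\lambda<\lambda_0$, or $u\equiv u_\lambda$ for some $\lambda<\lambda_0$. In the second case $K(x^\lambda)=K(x)$ almost everywhere.
\end{lemma}

\begin{proof}
Off a finite subset of $B(z,\lambda)$, the function $w=u-u_\lambda$ satisfies
$$-\Delta w+2h(u^q-u_\lambda^q)\delta_\Pi\le K(u^p-u_\lambda^p).$$
Since $w_+\le u$ is bounded and points have zero capacity, we may test with $w_+$. This gives $w_+\in H^1_0(B(z,\lambda))$ and $\int|\n w_+|^2\le C\int w_+^2$, with $C$ uniform for $\lambda\le\lambda_1<\lambda_0$. So $w\le0$ whenever $\{w>0\}$ has small measure, in particular for small $\lambda$.

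Suppose that $w\le0$ for all radii up to $\bar\lambda<\lambda_0$. By the weak Harnack inequality, at $\bar\lambda$ either $w\equiv0$ or $w<0$. If $w<0$, the measure of $\{w>0\}$ tends to zero as $\lambda\downarrow\bar\lambda$, and the inequality persists beyond $\bar\lambda$. The last assertion follows from the equation.
\end{proof}

For $k>0$ and $\beta\ge0$ we set
$$U_{k,\beta}(x)=\Big(\frac{m(m+1)}k\Big)^{m/2}\Big(\frac2{1+(|x_1|-\beta)^2+|x'|^2}\Big)^m .$$
It solves \eqref{E} with $K=k$ and $h=\beta\sqrt{mk/(m+1)}$.

\begin{lemma}\label{l:Liou}
Let $h\ge0$ and $k>0$ be constants.
\begin{itemize}
\item[\bf i.] If $K\equiv k$, every bounded solution of \eqref{E} in $\R^n$ is obtained from $U_{k,\beta}$, with $\beta$ determined by $h$, by a dilation and a translation. If $h>0$ the translation is parallel to $\Pi$.
\item[\bf ii.] Let $K$ be bounded, continuous, and nondecreasing along every ray issued from a point of $\Pi^-=\{x_1=0,\ x_2\le0\}$. If $K<k$ on $\Pi^-$ and $K=k$ for large $x_1$, there is no bounded solution in $\R^n$.
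\end{itemize}
\end{lemma}

\begin{proof}
In both cases Lemma \ref{l:MS} applies at each $z\in\Pi^-$ with $\lambda_0=\infty$. Its first alternative says that $|x-z|^mu$ is nondecreasing along the rays from $z$, that is, $(x-z)\cdot\n u+mu\ge0$. Suppose this holds for all $z\in\Pi^-$. Letting $z\to\infty$ we find $\pa_2u\ge0$ and $\pa_iu=0$ for $i\ge3$. The limit of $u$ as $x_2\to+\infty$ is then a positive solution of $-u''=ku^p$ for large $x_1$, which is impossible by concavity. So the second alternative holds at some $z\in\Pi^-$. In case ii this contradicts the assumptions on $K$, as one sees on the normal ray from $z$.

In case i it shows that $|x|^{n-2}u$ has a finite limit at infinity. The first alternative then fails at every $z\in\Pi$, so $u$ is invariant under an inversion centred at each point of $\Pi$. These inversions are isometries of the hyperbolic space $\{x_1>0\}$. They preserve the function $x_1^mu$, hence its compact set of maxima, hence the circumcentre $(d,z_0)$ of that set. So their spheres are all the spheres through the two points $(\pm d,z_0)$.

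A M\"obius map sending these two points to $0$ and $\infty$ therefore makes $u$ radial. By uniqueness for the radial equation, $u$ coincides on each side of $\Pi$ with a standard bubble. Let $\lambda_\pm$ be the widths of the two bubbles and $(\pm\beta_\pm\lambda_\pm,z_0)$ their centres. Continuity across $\Pi$ gives $\lambda_+=\lambda_-$ and $\beta_+^2=\beta_-^2$. The jump condition gives $\beta_++\beta_-=2\beta$. This proves i.
\end{proof}

The next lemma is the source of the constant $2^{1/m}$.

\begin{lemma}\label{l:path}
Given $\eta>0$ and $h_*>0$, there are smooth functions $\sk>0$ and $\sh\ge0$ on $[0,1]$ such that
$$\sk'>0,\quad \sk(1)=1,\quad \sk(0)>(2e^\eta)^{-1/m},\quad \sh=0\ \mbox{ on }[0,\tfrac12],\quad \sh(1)=h_*,$$
and such that every bounded entire solution $U$ of \eqref{E} with constant coefficients $\sk(s)$, $\sh(s)$ satisfies
$$\Phi:=\frac{\sk'(s)}{p+1}\int_{\R^n}U^{p+1}-\frac{2\sh'(s)}{q+1}\int_\Pi U^{q+1}>0 .$$
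\end{lemma}

\begin{proof}
Put
$$\mathsf V(\beta)=\int_{x_1>-\beta}\Big(\frac2{1+|x|^2}\Big)^ndx,\qquad
\mathsf A(\beta)=|S^{n-1}|(1+\beta^2)^{-\frac{n-1}2},\qquad
\mathsf E=\mathsf V-\frac{\beta\mathsf A}{n-1}.$$
Then $\mathsf V'=\mathsf A/(1+\beta^2)$, whence $\mathsf E'=2m\mathsf A/(n-1)$. So $\mathsf E$ increases from $\mathsf E(0)=|S^n|/2$ to $\mathsf E(\infty)=|S^n|$. Choose a smooth nondecreasing function $\beta(s)$ which vanishes exactly on $[0,\frac12]$, with $\beta(1)=h_*\sqrt{(m+1)/m}$. Define
$$\sk(s)^m=e^{\eta(s-1)}\frac{\mathsf E(\beta(s))}{\mathsf E(\beta(1))},\qquad \sh=\beta\sqrt{\frac{m\sk}{m+1}} .$$
Only the sign of $\Phi$ needs checking. For $s\le\frac12$ it is clear, since $\sh'(s)=0$. For $s>\frac12$ let $\varrho^2=m(m+1)/\sk$. By Lemma \ref{l:Liou} the two integrals are $2\varrho^n\mathsf V$ and $\varrho^{n-1}\mathsf A$, and $\sh=m\beta/\varrho$. Therefore
$$\Phi=m^2\varrho^{2m}\Big[\frac{\sk'}\sk\mathsf V-\Big(2\beta'+\beta\frac{\sk'}\sk\Big)\frac{\mathsf A}{n-1}\Big]
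=m\varrho^{2m}\Big[m\frac{\sk'}\sk\mathsf E-\mathsf E'\beta'\Big]=m\eta\varrho^{2m}\mathsf E>0 .\qedhere$$
\end{proof}

\subsection{A Pohozaev inequality}

Let $K$ and $h$ be Lipschitz and let $u$ solve \eqref{E} near a closed ball $B$. We call a point $z$ \emph{allowed} if $z\in\Pi$, or if the interface term is absent from $B$. For such $z$ put $Y=x-z$ and
$$\cF(z)=\frac1{p+1}\int_B(Y\cdot\n K)\,u^{p+1}-\frac2{q+1}\int_{B\cap\Pi}(Y\cdot\n h)\,u^{q+1}.$$
This quantity is invariant under the scaling of the equation. Multiplying \eqref{E} by $Y\cdot\n u+mu$ gives
\begin{equation}\label{Poh}
\cF(z)=\int_{\pa B}\Big[(Y\cdot\n u+mu)\pa_\nu u+\Big(\frac{Ku^{p+1}}{p+1}-\frac{|\n u|^2}2\Big)Y\cdot\nu\Big]
-\frac2{q+1}\int_{\pa B\cap\Pi}hu^{q+1}\,Y\cdot\nu',
\end{equation}
where $\nu'$ is the outer normal of $B\cap\Pi$ within $\Pi$. The following is a variant of the sign argument for isolated blow up points, which goes back to Schoen and to Li \cite{L2}. It needs no uniform bound on the derivatives of the coefficients.

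\begin{proposition}\label{p:Poh}
Let $u_j$ solve \eqref{E} in $B_{R_j}$, $R_j\to\infty$, with Lipschitz coefficients $K_j,h_j$ and arbitrary hyperplanes as interfaces. Assume that $u_j+|K_j|+h_j\le C$, and that $u_j\to U>0$ locally uniformly, where $|x|^{n-2}U\to\alpha\in(0,\infty)$ at infinity. Let $\Lambda\ge1$. Along a subsequence there are radii $\rho_j\to\infty$, $\rho_j\le R_j/2$, such that $u_j\le2U$ in $B=B_{\rho_j}$ and
$$\cF_j(z)\le CR_j^{2-n}\qquad\mbox{for every allowed $z$ with }|z|\le\Lambda\rho_j .$$
\end{proposition}

\begin{proof}
Let $\varrho_j\le R_j/2$ be the largest radius such that $u_j\le2U$ in $B_{\varrho_j}$. Then $\varrho_j\to\infty$. The functions $w_j(x)=\varrho_j^{n-2}u_j(\varrho_jx)$ solve \eqref{E} with coefficients $O(\varrho_j^{-2})$ and $O(\varrho_j^{-1})$, and $w_j\le C|x|^{2-n}$ in $B_1$. So they converge in $B_1\setminus\{0\}$, locally uniformly and locally in $H^1$, to a harmonic function. The measure $\Delta u_j$ has total variation at most $C/L$ in $B_{\varrho_j}\setminus B_L$. Hence its mass in $B_{\varrho_j}$ tends to the total mass of $\Delta U$, and
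$$w_j\to\alpha|x|^{2-n}+H(x),\qquad H\mbox{ harmonic in }B_1 .$$
Along a subsequence, the gradients converge in $L^2(\pa B_\theta)$ for almost every $\theta\in(0,1)$. With $\rho_j=\theta\varrho_j$, identity \eqref{Poh} gives
$$\varrho_j^{n-2}\cF_j(z)=-(n-2)|S^{n-1}|\,\alpha\,\Big(mH(0)-\frac z{\varrho_j}\cdot\n H(0)\Big)+o(1),$$
uniformly for allowed $z$ with $|z|\le\Lambda\rho_j$. If $\varrho_j\ge\kappa R_j$ we are done. Assume $\varrho_j=o(R_j)$. It suffices to prove $H(0)>0$, for then $\cF_j(z)<0$ when $\theta$ is small.

We use the following comparison. Let $\Gamma\ge0$ be harmonic in $\Omega\subset B_{R_j}$, with $u_j\ge\Gamma-CR_j^{2-n}$ on $\pa\Omega$. Then
\begin{equation}\label{cmp}
u_j\ge\Gamma-CR_j^{2-n}-\cG\mu\quad\mbox{in }\Omega,\qquad \mu=C(\Gamma^p+\Gamma^q\delta_\Pi)1_\Omega .
\end{equation}
Indeed, where this fails we have $u_j<\Gamma$, hence $-\Delta u_j\ge-\mu$, and the maximum principle applies. In the scaling which defines $w_j$, the constant in \eqref{cmp} tends to zero, and $\cG\mu$ becomes a function whose norm in $L^1(B_2)$ is at most $C\mu(\R^n)$.

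There are points $y_j$ with $|y_j|=\varrho_j$ and $u_j(y_j)=2U(y_j)$. Let $y_j/\varrho_j\to e$. Given $0<\alpha'<\alpha$, we have $U>\alpha'|x|^{2-n}$ on $\pa B_L$ for all large $L$. Two cases may occur.

{\bf Case 1.} $\varrho_j^mu_j\le C$ on $B(y_j,\varrho_j/4)$. Then $w_j$ solves a linear equation with bounded potentials near $e$, and is bounded there by Harnack's inequality. So $H$ extends harmonically to a neighbourhood of $e$, and $H(e)=\alpha$. Apply \eqref{cmp} with $\Gamma=\alpha'|x|^{2-n}$ outside $B_L$, so that $\mu(\R^n)\le C/L$. Letting $j\to\infty$, $L\to\infty$ and $\alpha'\to\alpha$, we get $H\ge0$. Hence $H(0)>0$.

{\bf Case 2.} The supremum of $\varrho_j^mu_j$ on $B(y_j,\varrho_j/4)$ tends to infinity. Start at a maximum point $y$ in the closed ball. As long as possible, move to a point within distance $2u_j(y)^{-1/m}$ where $u_j$ is more than twice as large. The steps decrease geometrically. We stop at a point $y_j'\in B(y_j,\varrho_j/2)$ such that $\ell_j=u_j(y_j')^{-1/m}=o(\varrho_j)$ and $u_j\le2u_j(y_j')$ in $B(y_j',2\ell_j)$. By Harnack's inequality $u_j\ge\kappa\ell_j^{-m}$ in $B(y'_j,\ell_j)$. Also $\ell_j\ge\kappa$, since $u_j\le C$. Thus, for every small $\gamma>0$, we may apply \eqref{cmp} outside $B_L\cup B(y_j',\ell_j)$ with
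$$\Gamma=\alpha'|x|^{2-n}+\gamma|x-y_j'|^{2-n},\qquad \mu(\R^n)\le C(L^{-1}+\gamma^q).$$
Rescaling, averaging over $B_{1/4}$ and taking the same limits, we obtain $H(0)\ge\kappa\gamma-C\gamma^q$. This is positive for small $\gamma$.
\end{proof}

\subsection{Points where blow up is impossible}

We call $x_0$ a \emph{blow up point} of $(u_j)$ if, along a subsequence, $u_j\to\infty$ at some points tending to $x_0$. Estimates like the next one are due to Chen and Li \cite{CL} and Lin \cite{Lin}. We prove the version needed here.

\begin{lemma}\label{l:grad}
Let $u_j$ solve $-\Delta u_j=K_ju_j^p$ in a fixed neighbourhood of $x_0$, in which $|K_j|+|\n K_j|\le C$ and $e\cdot\n K_j\ge\kappa$ for a unit vector $e$. Assume either that $K_j(x_0)\ge\kappa$, or that $\n K_j(x)$ has a limit as $j\to\infty$ and $x\to x_0$. Then $x_0$ is not a blow up point.
\end{lemma}

\begin{proof}
Suppose it is, and let $M_j=(|K_j|u_j^{p-1})^{1/2}+u_j^{(p-1)/3}$. The doubling procedure just used gives $x_j\to x_0$ such that $r_j=1/M_j(x_j)\to0$ and $M_j\le2/r_j$ in $B(x_j,r_j^{1/4})$. The function $\tilde u_j=u_j(x_j+r_j\,\cdot)/u_j(x_j)$ solves the equation with coefficient $\tilde K_j=r_j^2u_j(x_j)^{p-1}K_j(x_j+r_j\,\cdot)$. With $\gamma_j=r_j^3u_j(x_j)^{p-1}$ we have, for $|x|\le r_j^{-3/4}$,
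$$|\tilde K_j(0)|^{1/2}+\gamma_j^{1/3}=1,\quad \n\tilde K_j=\gamma_j\n K_j(x_j+r_j\,\cdot),\quad |\tilde K_j|\tilde u_j^{p-1}\le4,\quad\gamma_j\tilde u_j^{p-1}\le8 .$$
If $\gamma_j\to\gamma>0$, then $K_j(x_j)\to0$ and the second assumption is in force. The limit is a bounded positive entire solution with a nonconstant affine coefficient, which does not exist. So $\gamma_j\to0$ and $\tilde K_j(0)\to\pm1$. In particular $\gamma_j\ge\kappa r_j$, and $\tilde u_j$ and $\tilde K_j$ are bounded in the ball of radius $R_j=\min(r_j^{-3/4},\kappa/\gamma_j)$.

The limit $-1$ is excluded by the Keller--Osserman estimate. Hence $\tilde u_j$ tends to a standard bubble. We apply Proposition \ref{p:Poh} with $z=-\Lambda\rho_je$, where $\Lambda$ is so large that $(x-z)\cdot\n\tilde K_j\ge\gamma_j\rho_j$ in $B_{\rho_j}$. It yields $\gamma_j\le CR_j^{-2}\le C(r_j^{3/2}+\gamma_j^2)$, a contradiction.
\end{proof}

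Now let $x_0$ be a blow up point of solutions of \eqref{E} with Lipschitz, uniformly bounded coefficients. By doubling we select $x_j\to x_0$ such that
$$r_j=u_j(x_j)^{-1/m}\to0,\qquad u_j\le2u_j(x_j)\ \mbox{ in }B(x_j,r_j^{1/4}).$$
Then $r_j^mu_j(x_j+r_j\,\cdot)$ converges to a bounded positive function $U$. We call the blow up \emph{regular} if the rescaled $K_j$ tend almost everywhere to a positive constant and, when the rescaled interface stays at bounded distance, the rescaled $h_j$ tend almost everywhere on it to a constant.

In that case $U$ is given by Lemma \ref{l:Liou} i. In particular it is radial in $x'$ about an axis $\{x'=z_0\}$. Proposition \ref{p:Poh} provides balls $B_j=B(x_j,\rho_j)$, with $r_j\ll\rho_j\le r_j^{1/4}$, such that
\begin{equation}\label{key}
\cF_j(z)\le Cr_j^{3/2}\qquad\mbox{for every allowed $z$ with }|z-x_j|\le4\rho_j .
\end{equation}
On these balls the rescaled solutions are at most $2U$. This justifies the uses of dominated convergence below, since $|x|U^{p+1}$ is integrable on $\R^n$ and $|x|U^{q+1}$ on hyperplanes.

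\begin{lemma}\label{l:V}
A regular blow up at a point of $\Pi$ cannot have the following structure in $B(x_j,r_j^{1/4})$. The coefficient is $K_j=k_jF_j$, where $k_j\ge\kappa$ is a function of $(|x_1|,x')$, bounded in $C^2$ in these variables, with $\pa k_j/\pa|x_1|\ge\kappa$, and either
\begin{itemize}
\item[\bf(a)] $F_j$ is a nondecreasing function of $|x_1|$ alone, and $h_j$ is bounded in $C^2$; or
\item[\bf(b)] $F_j$ is a function of $|x_1|$ and $|x'|$, nondecreasing in each, $k_j$ is constant on $\Pi$, and $h_j=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_1=\mathrm{sign}(x_{j,1})(|x_{j,1}|-2\rho_j)_+$. Either $z_1=0$, or $B_j$ misses $\Pi$ and $|x_1-z_1|\ge\rho_j$ in $B_j$. So every $z=(z_1,z')$ is allowed, and $x_1-z_1$ has the sign of $x_1$ in $B_j$. Put $\ell_j=r_j+|x_{j,1}-z_1|$. Since the rescaled $F_j$ tend to a positive constant,
\begin{equation}\label{normal}
\int_{B_j}(x_1-z_1)\pa_1K_j\,u_j^{p+1}\ge\int_{B_j}|x_1-z_1|(\kappa F_j^+-CF_j^-)u_j^{p+1}\ge\kappa\ell_j .
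\end{equation}

In case (a) take $z'=x_j'+r_jz_0$. After rescaling, $\n'K_j$ and $\n'h_j$ tend boundedly to constant vectors. By the symmetry of $U$, the remaining terms of $\cF_j(z)$ are $o(r_j)$.

In case (b) take $z'=(1-2\rho_j/|x_j'|)_+\,x_j'$. Then $|z'|\le|x'|$ in $B_j$, so $(x'-z')\cdot\n'F_j\ge0$. Moreover
$$|(x'-z')\cdot\n'k_j|\le C\rho_j|x_1|=o(|x_1-z_1|)$$
uniformly in $B_j$. So the remaining terms are at least $-o(\ell_j)$.

In both cases $\cF_j(z)\ge\kappa r_j$, contrary to \eqref{key}.
\end{proof}

\section{Interface Problems without Solutions}

We now work on the whole sphere $S^n$, with interface $\Pi=\{\xi_1=0\}$. All coefficients will be even in $\xi_{n+1}$. We set $y_0=e_1$, $y_1=-e_1$ and $O=e_2$. We use the stereographic charts
$$x=\frac{(\xi_1,\xi_3,\dots,\xi_{n+1})}{1+\xi_2},\qquad \hat x=\frac x{|x|^2},$$
in which $O$ is the origin and the point at infinity respectively, and $\xi_1=2x_1/(1+|x|^2)$. We also identify $S^n\setminus\{y_0,y_1\}$ with the cylinder $\R\times S^{n-1}$ through $\xi=(\tanh t,\theta/\cosh t)$. There equation \eqref{E} becomes
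\begin{equation}\label{cyl}
-v_{tt}-\Delta_\theta v+m^2v+2hv^q\delta_{\{t=0\}}=Kv^p .
\end{equation}
For $t\neq0$ we put
$$\cH(t)=\int_{S^{n-1}}\Big(\frac{v_t^2-|\n_\theta v|^2-m^2v^2}2+\frac{Kv^{p+1}}{p+1}\Big),\qquad\mbox{so that}\qquad \cH'(t)=\frac1{p+1}\int_{S^{n-1}}\pa_tK\,v^{p+1}.$$

\begin{lemma}\label{l:NC}
There is $A=A(n)$, and for each $T\ge4$ there is $\sigma_0=\sigma_0(n,T)>0$, with the following property. Let $K\le2$ be Lipschitz on $S^n$. Assume that $K\ge\frac12$ and $\pa K/\pa|t|\ge0$ for $|t|\ge\frac34$, and that $\pa K/\pa|t|\ge Ae^{-2|t|}$ for $|t|\ge T-1$. Then every solution on $S^n$ with coefficients $(K,0)$ satisfies
\begin{equation}\label{adm}
\cH(1)\le0,\qquad\cH(-1)\le0,\qquad\max_{|t|\le T}v\ge\sigma_0 .
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities follow from $\cH(\pm\infty)=0$. For the third we may assume $v\le1$ for $|t|\le T$. Let $M=\max_{|t|\le2}v$. Gradient estimates give $|\cH(\pm1)|\le C(n)M^2$.

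Near either pole use the chart $\zeta=e^{-|t|}\theta$. Let $u$ be the solution in this chart and $\mu_\pm$ the measure $Ku^pd\zeta$ restricted to $\{|\zeta|\le e^{1-T}\}$. Since $u$ is superharmonic for $|\zeta|<1/e$, we have $u\ge\kappa\,\cG\mu_\pm$ on the support of $\mu_\pm$. Hence, with constants $\kappa$ depending only on $n$,
$$-\cH(\pm1)\ge\kappa A\int|\zeta|^2u\,d\mu_\pm\ge\kappa A\iint\frac{|\zeta|^2+|\zeta'|^2}{|\zeta-\zeta'|^{n-2}}\,d\mu_\pm\,d\mu_\pm\ge\kappa A\,\mu_\pm(\R^n)^2 .$$
The last step uses $n\ge4$. Thus $\mu_\pm(\R^n)\le C(n)A^{-1/2}M$.

By Harnack's inequality, $v\le C(n,T)M$ for $|t|\le T-1$. Green's representation on $S^n$, in which we discard the negative part of $K$, now gives
$$M\le C(n)A^{-1/2}M+C(n,T)M^p .$$
For $A$ large this bounds $M$ from below.
\end{proof}

Fix $0<\eta<\frac12$. Choose a large $T$ and an even function $Q(t)$, smooth on $[0,\infty)$, such that
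$$Q(0)=1,\qquad Q'>0\ \mbox{ on }[0,\infty),\qquad Q=1+\eta-Ae^{-2|t|}\ \mbox{ for }|t|\ge T-1 .$$
We call a solution of \eqref{cyl} on the cylinder \emph{admissible} if it satisfies \eqref{adm}. Nothing is required of it at the two ends. If the coefficients converge uniformly near $|t|=1$, a locally uniform limit of admissible solutions satisfies \eqref{adm}. In particular it is not zero.

Fix $h_*$ so large that $(m/h_*)^me^{mT}<\sigma_0$.

\begin{proposition}\label{p:0}
There is no admissible solution with coefficients $(Q,h_*)$.
\end{proposition}

\begin{proof}
Let $v$ be one. In the chart $x$, the function $Q$ decreases strictly with the hyperbolic distance to $\pm e_1$ in $\{\pm x_1>0\}$. So Lemma \ref{l:MS} applies at every $z\in\Pi$ with $\lambda_0^2=1+|z|^2$, and its second alternative is excluded. The inversion of radius $\lambda_0$ acts on the cylinder as a reflection $R$ in the variable $\theta$. We obtain $v\le v\circ R$ on the side which does not contain the pole of the projection. This pole may be placed anywhere on $\Pi$, so $v=v\circ R$ for all $R$. Thus $v=v(t)$.

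Since $\cH$ is nondecreasing in $|t|$, \eqref{adm} gives $\cH(0\pm)\le0$, whence $|v'(0\pm)|\le mv(0)$. The jump condition then gives $h_*v(0)^q\le mv(0)$, that is, $v(0)\le(m/h_*)^m$. As $v''\le m^2v$ for $t\ne0$, we have $v(t)\le v(0)e^{m|t|}<\sigma_0$ for $|t|\le T$. This contradicts \eqref{adm}.
\end{proof}

Next we insert near $O$ the functions $\sk,\sh$ of Lemma \ref{l:path}. Let $N=|x|+|x_1|$ and, for small $\e>0$, $\sigma=e^{-1/\e^2}$. Choose a smooth nondecreasing function $\chi_\e:[0,\infty)\to(0,1]$ which is constant on $[0,\sigma]$, is the identity on $[2\sigma,\frac1{10}]$, is independent of $\e$ beyond $\frac1{10}$, and equals $1$ beyond $\frac15$. We may assume $N\chi_\e'(N)\le C\chi_\e(N)$ uniformly in $\e$. Define
$$s=\chi_\e(N)^\e,\qquad K_\e=\sk(s)\,Q,\qquad h_\e=\sh(s).$$
These coefficients differ from $(Q,h_*)$ only in $\{N\le\frac15\}\subset\{|t|<\frac14\}$, where $\pa K_\e/\pa|x_1|\ge\kappa$. In particular $\n K_\e\ne0$ on the cylinder minus $\Pi$. Note that
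\begin{equation}\label{ds}
|\n s|\le\frac{C\e}{|x|},\qquad\mbox{and}\qquad x\cdot\n s=\e s,\quad\frac{\pa s}{\pa|x_1|}\ge\frac{\e s}N\quad\mbox{if }2\sigma\le N\le\tfrac1{10}.
\end{equation}

\begin{proposition}\label{p:1}
For small $\e$ there is no admissible solution with coefficients $(K_\e,h_\e)$.
\end{proposition}

\begin{proof}
Suppose there are admissible solutions for a sequence $\e=\e_j\to0$. Away from $O$ the coefficients tend to $(Q,h_*)$, smoothly on each side of $\Pi$. By Proposition \ref{p:0} there must be a blow up point on the cylinder. Lemmas \ref{l:grad} and \ref{l:V}(a) show that it is $O$. Select $x_j,r_j$ in the chart $x$, put $D_j=N(x_j)+r_j$, and let $D_j^{\e_j}\to s_*\in[0,1]$.

If $s_*=0$, then $s\to0$ uniformly in $B(x_j,r_j^{1/4})$, because $\sigma^\e\to0$. So $h_\e=0$ there and the blow up is regular. This contradicts Lemma \ref{l:V}(b), with $k_j=Q$ and $F_j=\sk(s)$.

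So $s_*>0$, and hence $\sigma/D_j\to0$. After rescaling, $N/D_j$ has a positive limit except possibly at one point, and therefore $s\to s_*$. The blow up is regular, with constants $\sk(s_*)$ and $\sh(s_*)$.

{\bf Case 1.} $D_j=O(r_j)$. We take $z=0$. Since $x\cdot\n Q\ge\kappa|x_1|$ near $O$, \eqref{ds} and dominated convergence give
$$\cF_j(0)\ge\kappa r_j+\e_j\big(s_*\Phi+o(1)\big),$$
where $\Phi>0$ by Lemma \ref{l:path}. This contradicts \eqref{key}.

{\bf Case 2.} $L_j=D_j/r_j\to\infty$. We take $z$ as in the proof of Lemma \ref{l:V}(a). Both factors of $K_\e$ increase with $|x_1|$. By \eqref{ds}, the left side of \eqref{normal} is at least $\kappa(r_j+\e_j/L_j)$. The term of $\cF_j(z)$ containing $\n'Q$ is $o(r_j)$.

It remains to treat the two terms containing $\n's$. We rescale them and factor out $\e_j/L_j$. The field $(D_j/\e_j)\n's(x_j+r_jy)$ is bounded for $|y|\le L_j/10$ and tends pointwise to a constant vector. By the symmetry of $U$, this region contributes $o(1)$. Elsewhere the field is at most $CL_j/|y+x_j/r_j|$. It is integrated against $C|y|^{1-2n}$ in $\R^n$ and against $C|y|^{3-2n}$ on a hyperplane, which gives $O(L_j^{2-n})$. Hence $\cF_j(z)\ge\kappa r_j$, and \eqref{key} is again contradicted.
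\end{proof}

We fix such an $\e$, so small that on $\{N<\sigma\}$ we have $h_\e=0$. On this set $K_\e$ is a constant multiple of $Q$. Consider the disc
$$\mathcal D=\{\hat x_1=0,\ |\hat x'|\le2/\sigma\}=\Pi\setminus\{|x|<\sigma/2\}.$$
It contains the support of $h_\e$, and its edge lies in $\{N<\sigma\}$. We now make the coefficient negative near $\mathcal D$.

Let $\vartheta$ be smooth, zero on $(-\infty,0]$, with $\vartheta'>0$ on $(0,\infty)$ and $\vartheta(\infty)=\infty$. Let $\varphi$ be smooth and nondecreasing, equal to $-1$ on $[0,\frac12]$ and to $1$ on $[2,\infty)$, with $\varphi(1)=0$ and $\varphi'(1)>0$. For small $w>0$ set
$$f_w=\frac{\hat x_1^2}{w^2}+\vartheta\Big(\frac{|\hat x'|-2/\sigma}w\Big),\qquad F_w=\varphi(f_w).$$
The function $F_w$ is smooth on $S^n$, equals $1$ outside a $Cw$-neighbourhood of $\mathcal D$, and has $0$ as a regular value.

\begin{proposition}\label{p:2}
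For small $w$ there is no admissible solution with coefficients $(K_\e F_w,h_\e)$.
\end{proposition}

\begin{proof}
Suppose there are admissible solutions for a sequence $w_j\to0$. Since $F_{w_j}\to1$ boundedly almost everywhere, Proposition \ref{p:1} shows that there is a blow up point. By Lemmas \ref{l:grad} and \ref{l:V}(a) it lies in $\mathcal D$. Select $x_j,r_j$ in the chart $\hat x$. It suffices to show that the blow up is regular, since Lemma \ref{l:V}(a) then excludes the interior of $\mathcal D$ and Lemma \ref{l:V}(b) its edge.

If $w_j/r_j\to0$, or if $\mathrm{dist}(x_j,\mathcal D)/(r_j+w_j)\to\infty$, the rescaled $F_{w_j}$ tend to $1$ almost everywhere and we are done. Otherwise $r_j+\mathrm{dist}(x_j,\mathcal D)=O(w_j)$. Up to a translation and a rotation in $x'$, the functions $f_{w_j}(x_j+w_jx)$ then converge in $C^1_{loc}$ to $x_1^2$ or to $x_1^2+\vartheta(x_2)$. If $w_j/r_j$ were bounded, $U$ would contradict Lemma \ref{l:Liou} ii.

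So $w_j/r_j\to\infty$, and at the scale $r_j$ the functions $F_{w_j}$ tend to a constant $F_*$. The Keller--Osserman estimate excludes $F_*<0$. Suppose $F_*=0$. The functions $w_j^mu_j(x_j+w_j\,\cdot)$ blow up at the origin. Their equations have no interface term near the origin, because $f_w=0$ on the support of $h_\e$. The gradients of their coefficients converge locally uniformly to a continuous field which is not zero at the origin. This contradicts Lemma \ref{l:grad}. Hence $F_*>0$ and the blow up is regular.
\end{proof}

\section{Proof of Theorem \ref{t:2}}

Fix $w$ as in Proposition \ref{p:2} and write $F=F_w$. We take $w$ so small that on $\{F<1\}$ we have $|t|<\frac14$, $|\hat x_1|<1$ and $\pa K_\e/\pa|\hat x_1|>0$. Then $K_\e F$ has no critical point on the cylinder in $\{F>0\}\setminus\Pi$.

We first smooth the corner along $\Pi$ and arrange the signs of the normal derivative. The function $K_\e(t,\theta)$ is even in $t$ and smooth on $[0,\infty)\times S^{n-1}$. Let $\psi$ be smooth and even, with $\psi(t)=|t|$ for $|t|\ge1$ and $\psi''>0$ on $(-1,1)$. Put $\tau_j=1/j$ and $\psi_j(t)=\tau_j\psi(t/\tau_j)$. Let $\chi(t)$ be a cutoff equal to $1$ for $|t|\le\frac12$ and to $0$ for $|t|\ge\frac34$. Define
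$$G_j=K_\e(\psi_j(t),\theta)\;F\;e^{\chi(t)\,l_j\cdot\xi}\;\Big(1+\tau_j\,(2\chi(t)-1)\,F\,|\xi_{n+1}|\Big),$$
where $l_j\in\R^n\times\{0\}$ tends to zero. By Sard's theorem we can choose $l_j$ so that $\log|G_j|$ is a Morse function on $\pa S^n_+\cap\{|t|<\frac12,\ F\ne0\}$. The function $G_j$ is smooth on $\overline{S^n_+}$, even in $\xi_{n+1}$, and tends uniformly to $K_\e F$.

By a \emph{well} we mean a smooth function $V\ge0$ supported in $\{f_w\le\frac14\}$. For large $j$ and any well $V$, Lemma \ref{l:NC} applies to $G_j-V$. So all solutions on $S^n$ with coefficients $(G_j-V,0)$ are admissible.

\begin{proposition}\label{p:3}
For each compact subset of the cylinder there are $j_0$ and $C$ such that, for $j\ge j_0$ and every well $V$, all solutions with coefficients $(G_j-V,0)$ are at most $C$ on that set.
\end{proposition}

\begin{proof}
Otherwise some sequence $u_j$, corresponding to wells $V_j$, has a blow up point. The Keller--Osserman estimate excludes the points where $F<0$. At a point $x_0$ with $F(x_0)=0$ we have $\n G_j(x)\to K_\e(x_0)\n F(x_0)\neq0$ as $j\to\infty$ and $x\to x_0$, so Lemma \ref{l:grad} applies. It also applies in $\{F>0\}\setminus\Pi$. Hence the blow up points form a compact subset of $\Pi\cap\{F>0\}\subset\{|x|<\sigma/2\}$.

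Take a small compact neighbourhood of this subset, and let $x_j$ maximize $u_j$ on it, in the chart $x$. Put $r_j=u_j(x_j)^{-1/m}$. Along a subsequence $r_j\to0$, and $u_j\le u_j(x_j)$ in a ball of fixed radius about $x_j$. The rescaled solutions tend to a standard bubble, and Proposition \ref{p:Poh} applies with $R_j=\kappa/r_j$. It gives balls $B_j$ such that
\begin{equation}\label{key2}
\cF_j(z)\le Cr_j^{2}\qquad\mbox{whenever }|z-x_j|=O(r_j).
\end{equation}

Near $x_j$ we have $G_j=Q(\psi_j(t))\,g_j$. Here $g_j\ge\kappa$ is uniformly Lipschitz, $\pa_1g_j=o(1)$ near $x_j$ at the scale $r_j$, and $D^2g_j\ge-C$ in the sense of distributions, because the corner along $\{x_n=0\}$ is convex. Consequently
\begin{equation}\label{hess}
D^2G_j\ge\kappa\,\psi_j''(t)\,\n t\otimes\n t-C .
\end{equation}
Let $\mu_j=u_j^{p+1}dx$ on $B_j$, and let $\bar z$ be its barycentre. The mass of $\mu_j$ has a positive limit, $|\bar z-x_j|=O(r_j)$, and the second moment of $\mu_j$ about $\bar z$ is $O(r_j^2)$. Moreover
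\begin{equation}\label{bary}
(p+1)\cF_j(\bar z)=\frac1{2\mu_j(B_j)}\iint(x-y)\cdot(\n G_j(x)-\n G_j(y))\,d\mu_j\,d\mu_j .
\end{equation}
By \eqref{hess} the integrand is at least $-C|x-y|^2$, so $\cF_j(\bar z)\ge-Cr_j^2$.

{\bf Case 1.} $|t(x_j)|\le\tau_j/2+Cr_j$. There is a point $x_j^*=x_j+O(r_j)$ with $|t(x_j^*)|\le\tau_j/2$. Let $x$ and $y$ lie in the balls of radius $r_j/10$ about $x_j^*+r_je_1$ and $x_j^*-r_je_1$. By \eqref{hess} the integrand in \eqref{bary} is then at least
$$\kappa r_j\big(\psi_j'(t(x))-\psi_j'(t(y))\big)-Cr_j^2\ge\kappa r_j\min(1,r_j/\tau_j)-Cr_j^2 .$$
The two balls have $\mu_j$-measure at least $\kappa$. So $\cF_j(\bar z)/r_j^2\to\infty$, contrary to \eqref{key2}.

{\bf Case 2.} $(|t(x_j)|-\tau_j/2)/r_j\to\infty$, say with $t(x_j)>0$. For every fixed $L$ and large $j$ we have $\psi_j'(t)\ge\psi'(\frac12)>0$ in $B(x_j,Lr_j)$. Since $\n G_j$ is bounded, $\int\pa_1G_j\,d\mu_j\ge\kappa$. Thus $\cF_j(\bar z-r_je_1)\ge\kappa r_j-Cr_j^2$, again contrary to \eqref{key2}.
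\end{proof}

It remains to produce the interface term from wells. We use the ``strange term'' of Cioranescu and Murat \cite{CM}; see \cite{DGPS} for nonlinear terms of this kind on a hypersurface. The exponent $q$ will come from superposing wells of different strengths.

Fix a smooth radial function $\chi_0\ge0$, $\chi_0\not\equiv0$, supported in the unit ball. For $a\ge0$ there is a unique bounded $\phi_a\ge0$ with
$$\phi_a=a-\cG(\chi_0\phi_a^p).$$
Existence follows by using $0$ and $a$ as sub- and supersolution on large balls. The maximum principle gives uniqueness and $|\phi_a-\phi_{a'}|\le|a-a'|$. The function $\gamma(a)=\int\chi_0\phi_a^p$ is continuous, and positive for $a>0$. From $0\le\phi_a\le a$ we get $\gamma(a)\le C\min(a,a^p)$. Because $1<q<p$,
$$\int_0^\infty\gamma(\lambda a)\,\lambda^{-q-1}d\lambda=C_0\,a^q,\qquad 0<C_0<\infty .$$
Taking Riemann sums, we see that $a^q$ is a locally uniform limit on $[0,\infty)$ of functions
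\begin{equation}\label{g}
g(a)=\sum_{i=1}^{M}\omega_i\,\gamma(\lambda_ia),\qquad\omega_i,\lambda_i>0 .
\end{equation}

Given such a $g$, we define wells $V_j$ in the chart $\hat x$. Divide $\Pi$ into the cubes of the lattice $j^{-1}\mathbb Z^{n-1}$. For each cube whose centre $z$ satisfies $h_\e(z)>0$, and each $i\le M$, set
$$z_i=z+\frac{i}{4Mj}\,e_2,\qquad\rho_{z,i}^{\,n-2}=2h_\e(z)\,\omega_i\lambda_i\,j^{1-n},$$
and let
$$V_j=\sum_{z,i}\frac{\lambda_i^{p-1}}{\rho_{z,i}^2}\,\chi_0\Big(\frac{\hat x-z_i}{\rho_{z,i}}\Big).$$
The radii are $o(1/j)$. So for large $j$ the balls $B(z_i,\rho_{z,i})$ are disjoint, and $V_j$ is a well which is even in $\xi_{n+1}$ and vanishes near $\pa S^n_+$.

\begin{proposition}\label{p:4}
There is a function $g$ of the form \eqref{g} such that, for all large $j$, there is no solution on $S^n$ with coefficients $(G_j-V_j,0)$.
\end{proposition}

\begin{proof}
Fix $g$ and suppose that there are solutions $u_j$ for infinitely many $j$. They are admissible, and locally bounded on the cylinder by Proposition \ref{p:3}. Away from $\mathcal D$ they converge locally in $C^1$.

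In the chart $\hat x$ let $\mu_j=V_ju_j^p$. On a ball of radius $\rho=\rho_{z,i}$ this measure has density at most $C\rho^{-2}$ and mass at most $Cj^{1-n}$. The balls are $\kappa/j$ apart. So at any point, the nearest ball contributes at most $C$ to $\cG\mu_j$, and the other balls within distance $r$ contribute at most $Cr$. Let $\mu_j\rightharpoonup\mu\le C\delta_\Pi$. It follows that $\cG\mu_j$ is bounded, and that it converges locally uniformly to $\cG\mu$ once the contribution of the nearest ball is removed.

The functions $u_j+\cG\mu_j$ are locally bounded, with locally bounded Laplacians. They converge locally uniformly to a limit, which we write as $u+\cG\mu$ with $u$ continuous. Thus, locally uniformly,
\begin{equation}\label{own}
u_j=u-(\mbox{potential of $\mu_j$ restricted to the nearest ball})+o(1).
\end{equation}

Consider any sequence of balls with a fixed index $i$ and centres $z_i\to z_*$. By \eqref{own}, the functions $\lambda_iu_j(z_i+\rho_{z,i}\,\cdot)$ converge locally uniformly to a solution of $\phi=\lambda_iu(z_*)-\cG(\chi_0\phi^p)$, that is, to $\phi_{\lambda_iu(z_*)}$. Hence the mass of $\mu_j$ in $B(z_i,\rho_{z,i})$ equals
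$$\rho_{z,i}^{\,n-2}\lambda_i^{-1}\big(\gamma(\lambda_iu(z))+o(1)\big)=2h_\e(z)\,\omega_i\,j^{1-n}\big(\gamma(\lambda_iu(z))+o(1)\big),$$
uniformly in $z$. Summing, we get $\mu=2h_\e g(u)\delta_\Pi$. So $u\ge0$ solves
$$-\Delta u+2h_\e\,g(u)\,\delta_\Pi=K_\e Fu^p .$$
It satisfies \eqref{adm}, since $u_j\le u+o(1)$ by \eqref{own}. Its local bounds on the cylinder are those of Proposition \ref{p:3}, and do not depend on $g$.

If the proposition were false, we would have such a $u$ for each term of a sequence $g\to a^q$. These functions are locally bounded and equicontinuous. Their limit is a nonnegative solution with coefficients $(K_\e F,h_\e)$ which satisfies \eqref{adm}, and it is positive by Harnack's inequality. This contradicts Proposition \ref{p:2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:2}]
Take $g$ from Proposition \ref{p:4}, and let $K$ be the restriction of $G_j-V_j$ to $\overline{S^n_+}$, with $j$ large. A solution of \eqref{P} would extend by even reflection to a solution on $S^n$. This proves iv.

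For $|t|\ge\frac34$ we have $K=Q(t)(1-\tau_j\xi_{n+1})$, while $K\le Q(\frac34)+o(1)$ elsewhere. So the maximum of $K$ is $1+\eta$, attained only at $y_0$ and $y_1$. These are nondegenerate critical points of $K_1$, with $\pa_\nu K=\tau_j(1+\eta)>0$. Since $Q'>0$ on $[0,\infty)$, $K_1$ has no other critical point with $|t|\ge\frac12$. It has none on $\{F=0\}$ either, because there $\n F$ is nonzero and tangent to the boundary. The remaining critical points are nondegenerate by the choice of $l_j$. At each of them $\pa_\nu K$ is a negative multiple of $F^2$. This proves i.

The arc $\{x'=0,\ |x_1|\le1\}$ joins $y_0$ to $y_1$ in $\pa S^n_+$, and $F=1$ along it. So on this arc
$$K\ge\sk(0)-o(1)>c:=(2e^\eta)^{-1/m},$$
which is ii. Finally $K(y_0)/c=(1+\eta)(2e^\eta)^{1/m}$ tends to $2^{2/(n-2)}$ as $\eta\to0$. Hence iii holds if $\eta$ was chosen small enough.
\end{proof}

\end{document}
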